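\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Tilt-stability of slope-stable sheaves without walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~M.~Sun found explicit ranges of parameters in which a slope-stable
torsion free sheaf, or the shift of a slope-stable reflexive sheaf,
is tilt-stable. We give a short proof of both theorems. It takes place
at one fixed value of the parameters, and it needs only the
Harder-Narasimhan filtration of a sheaf and the classical Bogomolov
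inequality.
\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth complex projective variety $X$ of dimension $n\geq2$, an
ample divisor $H$ and a $\mathbb{Q}$-divisor $B$. To real numbers
$\alpha>0$ and $\beta$ one attaches an abelian category
$\Coh^{\beta H+B}(X)$ and a slope function $\nu_{\alpha,\beta}$ on it
(the definitions are recalled in Section \ref{S2}). The resulting
notion of tilt-stability comes from \cite{Bri, AB2} for surfaces and
from \cite{BMT, BMS} in higher dimension.

A slope-stable sheaf of slope greater than $\beta$ is tilt-stable for
$\alpha\gg0$, by Bridgeland's large volume limit argument
\cite[Section 14]{Bri}. Sun \cite{Sun} showed that it is tilt-stable
for every $\alpha>0$ at explicit values of $\beta$, and deduced
vanishing theorems and bounds for the third Chern character of stable
sheaves on $\mathbb{P}^3$. Our purpose is to give an elementary proof
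of this result.

For a $\mu_{H,B}$-stable torsion free sheaf $E$, put
$$r=\rank E,\qquad \delta=\frac{\overline{\Delta}^B_H(E)}{(rH^n)^2},$$
and let $\mu^{\max}_{H,B}(E)$ be the largest slope, other than
$\mu_{H,B}(E)$, of a non-zero subsheaf of $E$.

\begin{theorem}[{cf. \cite[Theorem 1.3]{Sun}}]\label{main1}
Let $E$ be torsion free and $\mu_{H,B}$-stable. Choose a real number
$\mu$ with $\mu^{\max}_{H,B}(E)\leq\mu<\mu_{H,B}(E)$, and put
$$\beta_0=\mu_{H,B}(E)-\frac{\delta}{\mu_{H,B}(E)-\mu},\qquad
\beta_1=\mu_{H,B}(E)-\sqrt{(r+1)\delta}.$$
Then $E$ is $\nu_{\alpha,\beta}$-stable for all $\alpha>0$, provided
that $\beta\leq\min\{\beta_0,\beta_1\}$ and $\beta<\mu_{H,B}(E)$. This
applies in each of the following cases:
\begin{enumerate}
\item $\mu>\mu_{H,B}(E)-\sqrt{\delta/(r+1)}$ and $\beta\leq\beta_0$;
\item $\mu\leq\mu_{H,B}(E)-\sqrt{\delta/(r+1)}$, $\delta>0$ and
$\beta=\beta_1$;
\item $\delta=0$ and $\beta<\mu_{H,B}(E)$.
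\end{enumerate}
\end{theorem}

For the dual statement, consider the non-zero torsion free sheaves
which either are quotients of $E$ or contain $E$ with torsion
cokernel. Let $\mu^{\min}_{H,B}(E)$ be the smallest of their slopes
other than $\mu_{H,B}(E)$.

\begin{theorem}[{cf. \cite[Theorem 1.4]{Sun}}]\label{main2}
Let $E$ be reflexive and $\mu_{H,B}$-stable. Choose a real number
$\bar\mu$ with $\mu_{H,B}(E)<\bar\mu\leq\mu^{\min}_{H,B}(E)$, and put
$$\overline{\beta}_0=\mu_{H,B}(E)+\frac{\delta}{\bar\mu-\mu_{H,B}(E)},
\qquad \overline{\beta}_1=\mu_{H,B}(E)+\sqrt{(r+1)\delta}.$$
Then $E[1]$ is $\nu_{\alpha,\beta}$-stable for all $\alpha>0$,
provided that $\beta\geq\max\{\overline{\beta}_0,\overline{\beta}_1\}$.
This applies in each of the following cases:
\begin{enumerate}
\item $\bar\mu<\mu_{H,B}(E)+\sqrt{\delta/(r+1)}$ and
$\beta\geq\overline{\beta}_0$;
\item $\bar\mu\geq\mu_{H,B}(E)+\sqrt{\delta/(r+1)}$ and
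$\beta=\overline{\beta}_1$;
\item $\delta=0$ and $\beta\geq\mu_{H,B}(E)$.
\end{enumerate}
\end{theorem}

The numbered cases are the assertions of \cite{Sun}. Our argument does
not need to separate them.

Here is the idea. A subobject $F$ of $E$ in $\Coh^{\beta H+B}(X)$ is a
sheaf, but it may have large rank and need not be slope-semistable. We
make no attempt to bound its rank, and look only at its first
Harder-Narasimhan factor $G$ for slope stability. Apart from a trivial
case, the twisted degree of $G$ is less than that of $E$. If
$\rank G>r$, this already bounds the slope of $G$. If $\rank G\leq r$,
the map $G\to E$ shows that this slope is at most $\mu$. Either bound
passes to all the factors of $F$, and the sum of their Bogomolov
inequalities gives $\nu_{\alpha,\beta}(F)<\nu_{\alpha,\beta}(E)$.

\subsection*{Relation to earlier proofs}
The proof in \cite{Sun} takes the Harder-Narasimhan filtration of $E$
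for tilt-stability. It bounds the rank of the first term outside an
ellipse, using the Bogomolov-Gieseker type inequality for
tilt-semistable objects \cite{BMT, BMS}. It then classifies and
modifies the walls, and intersects them with the ellipse.

Feyzbakhsh \cite[Proposition 3.2]{Fey} has a shorter argument. It
gives stability on the exterior of a semicircle, a region which
contains that of Theorem \ref{main1}. It starts at the large volume
limit and follows a destabilizing sequence to the two ends of a wall.
It therefore rests on the locally finite wall and chamber structure
and on the persistence of destabilizing sequences along walls, and it
quotes the case $\delta=0$ from \cite{BMS}. Related bounds on surfaces
are obtained by wall-crossing in \cite{CH, Kop, Rek}. None of these
results on tilt-stability is used below, not even the existence of
Harder-Narasimhan filtrations for $\nu_{\alpha,\beta}$.

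The closest predecessor of our method is due to Arcara and Bertram
\cite[Section 3]{AB1}. For line bundles, twisted ideal sheaves and
their shifted duals, they bound the slopes of the Harder-Narasimhan
factors of a subobject or quotient by additivity of the twisted
degree, and apply the classical Bogomolov inequality to these factors.
The use of $\mu^{\max}_{H,B}$ and $\mu^{\min}_{H,B}$ in rank at most
$r$ is taken from \cite[Section 5]{Sun}. What we add is to divide into
cases by the rank of the extremal factor $G$ instead of that of $F$.
This makes the method of \cite{AB1} work in every rank, with exactly
Sun's constants.

\subsection*{Organization of the paper}
Section \ref{S2} contains the definitions and the classical
inequality. In Section \ref{S3} we estimate a tilt-slope by the slope
of an extremal factor, and bound the latter. Theorems \ref{main1} and
\ref{main2} are deduced in Section \ref{S4}.

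\subsection*{Notation}
All sheaves are coherent. The bounded derived category of $X$ is
$\D^b(X)$, and $\mathcal{H}^j(A)$ is the $j$-th cohomology sheaf of
$A\in\D^b(X)$. The dual of a sheaf $F$ is $F^*$. For an
$\mathbb{R}$-divisor $D$ we put $\ch^D=\exp(-D)\ch$.

\section{Preliminaries}\label{S2}
From now on $\alpha>0$ and $\beta\in\mathbb{R}$ are fixed. Besides the
rank, we use two additive functions on $\D^b(X)$:
$$d=\frac{H^{n-1}\ch_1^{\beta H+B}}{H^n},\qquad
e=\frac{H^{n-2}\ch_2^{\beta H+B}}{H^n}.$$
We call $d$ the twisted degree.

\subsection{Slope stability}
A sheaf $F$ of positive rank has slope
$$\mu_{H,B}(F)=\frac{H^{n-1}\ch_1^B(F)}{H^n\rank F}
=\beta+\frac{d(F)}{\rank F},$$
and a torsion sheaf has slope $+\infty$. A non-zero torsion free sheaf
$E$ is \emph{$\mu_{H,B}$-semistable} if
$\mu_{H,B}(F)\leq\mu_{H,B}(E)$ for all subsheaves $0\neq F\subset E$.
It is \emph{$\mu_{H,B}$-stable} if, in addition, equality forces
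$\rank F=\rank E$. Every non-zero torsion free sheaf $F$ has a
Harder-Narasimhan filtration, whose successive quotients
$G_1,\dots,G_k$ are torsion free and semistable with decreasing slopes
\cite[Section 1.6]{HL}. We call them the \emph{factors} of $F$. The
first is a subsheaf of $F$ and the last is a quotient of $F$.

\subsection{Tilt-stability}
Let $\mathcal{T}$ consist of the sheaves all of whose non-zero
quotients have slope $>\beta$, and $\mathcal{F}$ of the sheaves all of
whose non-zero subsheaves have slope $\leq\beta$. A sheaf in
$\mathcal{F}$ is torsion free, and its factors have $d\leq0$. The
factors of a torsion free sheaf in $\mathcal{T}$ have $d>0$. Any
$T\in\mathcal{T}$ has $d(T)\geq0$, with equality only if $T$ is
supported in codimension at least two.

The category $\Coh^{\beta H+B}(X)$ consists of the $A\in\D^b(X)$ with
$\mathcal{H}^{-1}(A)\in\mathcal{F}$, $\mathcal{H}^0(A)\in\mathcal{T}$
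and no other cohomology. It is the heart of a bounded t-structure
\cite{HRS}. So it is abelian, and its short exact sequences give long
exact sequences of cohomology sheaves. Its objects satisfy
$d(A)=d(\mathcal{H}^0(A))-d(\mathcal{H}^{-1}(A))\geq0$. One sets
$$\nu_{\alpha,\beta}(A)=\frac{2e(A)-\alpha^2\rank A}{2d(A)}$$
if $d(A)>0$, and $\nu_{\alpha,\beta}(A)=+\infty$ if $d(A)=0$.

\begin{definition}
A non-zero object $M$ of $\Coh^{\beta H+B}(X)$ is
\emph{$\nu_{\alpha,\beta}$-stable} if
$\nu_{\alpha,\beta}(A)<\nu_{\alpha,\beta}(Q)$ for every exact sequence
$0\to A\to M\to Q\to0$ in this category with $A,Q\neq0$.
\end{definition}

When $d(A)$ and $d(Q)$ are both positive, $\nu_{\alpha,\beta}(M)$ is
the average of $\nu_{\alpha,\beta}(A)$ and $\nu_{\alpha,\beta}(Q)$
with these weights. In that case
\begin{equation}\label{seesaw}
\nu_{\alpha,\beta}(A)<\nu_{\alpha,\beta}(Q)
\ \Leftrightarrow\ \nu_{\alpha,\beta}(A)<\nu_{\alpha,\beta}(M)
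\ \Leftrightarrow\ \nu_{\alpha,\beta}(M)<\nu_{\alpha,\beta}(Q).
\end{equation}

\subsection{The Bogomolov inequality}
The generalized discriminant is
$$\overline{\Delta}^B_H=(H^{n-1}\ch_1^B)^2-2H^n\ch_0\cdot H^{n-2}\ch_2^B
=(H^n)^2(d^2-2e\cdot\rank).$$

\begin{theorem}[Bogomolov]\label{Bog}
A $\mu_{H,B}$-semistable torsion free sheaf $G$ satisfies
$\overline{\Delta}^B_H(G)\geq0$, that is, $2e(G)\leq d(G)^2/\rank G$.
\end{theorem}
\begin{proof}
By \cite[Theorem 7.3.1]{HL} we have
$H^{n-2}(\ch_1(G)^2-2\ch_0(G)\ch_2(G))\geq0$, and this expression is
unchanged when $\ch$ is replaced by $\ch^B$. Combine it with the Hodge
index inequality $(H^{n-1}D)^2\geq H^n\cdot H^{n-2}D^2$ for
$D=\ch_1^B(G)$.
\end{proof}

In particular $\delta\geq0$ in Theorems \ref{main1} and \ref{main2}.

\section{Extremal factors}\label{S3}
For a non-zero torsion free sheaf $F$ with factors $G_1,\dots,G_k$,
put
$$s(F)=\max_i|\mu_{H,B}(G_i)-\beta|.$$
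The maximum is attained by $G_1$ if $F\in\mathcal{T}$, and by $G_k$ if
$F\in\mathcal{F}$.

\subsection{The estimate for the tilt-slope}
\begin{lemma}\label{est}
Let $F$ be a torsion free sheaf in $\mathcal{T}$ or in $\mathcal{F}$
with $d(F)\neq0$. Then $s=s(F)$ is positive, and
$$\frac{2e(F)-\alpha^2\rank F}{|d(F)|}\leq s-\frac{\alpha^2}{s}.$$
\end{lemma}
\begin{proof}
Each factor has $|d(G_i)|\leq s\rank G_i$, and hence
$2e(G_i)\leq s|d(G_i)|$ by Theorem \ref{Bog}. The numbers $d(G_i)$ are
all positive or all non-positive. Summing over $i$ therefore gives
$0<|d(F)|\leq s\rank F$ and $2e(F)\leq s|d(F)|$.
\end{proof}

The left side in the lemma is $2\nu_{\alpha,\beta}(F)$ for
$F\in\mathcal{T}$, and $-2\nu_{\alpha,\beta}(F[1])$ for
$F\in\mathcal{F}$.

\subsection{The slope of the extremal factor}
\begin{lemma}\label{sub}
Let $E$ and $\mu$ be as in Theorem \ref{main1}. Put
$g=\mu_{H,B}(E)-\mu$, and assume $t=\mu_{H,B}(E)-\beta>0$. A non-zero
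subobject $F$ of $E$ in $\Coh^{\beta H+B}(X)$ is a torsion free sheaf
in $\mathcal{T}$. If $d(F)<d(E)$, then
$$s(F)\leq t-\min\Big\{g,\frac{t}{r+1}\Big\}.$$
\end{lemma}
\begin{proof}
The cohomology sequence shows that $F$ is a sheaf in $\mathcal{T}$,
and that the sheaf map $F\to E$ has kernel
$K=\mathcal{H}^{-1}(E/F)\in\mathcal{F}$. As $K$ and $E$ are torsion
free, so is $F$.

Assume $d(F)<d(E)$, and let $G\subset F$ be the first factor. Then
$s=s(F)=\mu_{H,B}(G)-\beta$. Since all factors of $F$ have $d>0$,
\begin{equation}\label{deg1}
s\rank G=d(G)\leq d(F)<d(E)=rt.
\end{equation}
If $\rank G\geq r+1$, this gives $s<t-t/(r+1)$.

Suppose $\rank G\leq r$, and let $I$ be the image of $G$ in $E$. Since
$\mu_{H,B}(G)>\beta$, the sheaf $G$ is not contained in $K$, so
$I\neq0$. If $I$ had the slope of $E$, it would have rank $r$ by the
stability of $E$. Then $G\cong I$ and $d(G)=rt$, contrary to
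\eqref{deg1}. Hence $\mu_{H,B}(I)\leq\mu^{\max}_{H,B}(E)\leq\mu$. The
semistability of $G$ gives $\mu_{H,B}(G)\leq\mu_{H,B}(I)\leq\mu$, that
is, $s\leq t-g$.
\end{proof}

For quotients of $E[1]$ we use the last factor.

\begin{lemma}\label{quot}
Let $E$ and $\bar\mu$ be as in Theorem \ref{main2}. Put
$g=\bar\mu-\mu_{H,B}(E)$, and assume $t=\beta-\mu_{H,B}(E)\geq0$. Let
$0\to A\to E[1]\to Q\to0$ be exact in $\Coh^{\beta H+B}(X)$ with
$A,Q\neq0$. Then $d(A)>0$, and $Q=F[1]$ for a sheaf $F\in\mathcal{F}$
with
$$s(F)\leq t-\min\Big\{g,\frac{t}{r+1}\Big\}.$$
\end{lemma}
\begin{proof}
Taking cohomology, we get $Q=F[1]$ with $0\neq F\in\mathcal{F}$, and
an exact sequence of sheaves
$$0\to K\to E\to F\to T\to0,$$
where $K=\mathcal{H}^{-1}(A)\in\mathcal{F}$ and
$T=\mathcal{H}^0(A)\in\mathcal{T}$.

Suppose $d(A)=0$. Then $d(K)=d(T)=0$, so $T$ is supported in
codimension at least two. If $K\neq0$, then
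$\mu_{H,B}(K)=\beta\geq\mu_{H,B}(E)$, so $\rank K=r$ by stability.
This gives $\rank F=0$, which is impossible. Thus $K=0$, and $E\to F$
is an isomorphism in codimension one. By reflexivity,
$E\subset F\subset F^{**}=E^{**}=E$. So $T=0$ and $A=0$, a
contradiction. This proves $d(A)>0$.

Let $F\twoheadrightarrow G$ be the last factor. Then
$s=s(F)=\beta-\mu_{H,B}(G)$. Since all factors of $F$ have $d\leq0$,
\begin{equation}\label{deg2}
s\rank G=-d(G)\leq-d(F)=rt-d(A)<rt.
\end{equation}
If $\rank G\geq r+1$, this gives $s<t-t/(r+1)$.

Suppose $\rank G\leq r$, and let $I$ be the image of $E$ in $G$. Since
$\mu_{H,B}(G)\leq\beta$, the sheaf $G$ is not a quotient of $T$, so
$I\neq0$. If $\rank I<r$, then $I$ is a torsion free quotient of $E$
of slope greater than $\mu_{H,B}(E)$, and the semistability of $G$
gives $\mu_{H,B}(G)\geq\mu_{H,B}(I)\geq\bar\mu$. If $\rank I=r$, then
$G$ contains $E\cong I$ with torsion cokernel, and \eqref{deg2} gives
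$s<t$, that is, $\mu_{H,B}(G)>\mu_{H,B}(E)$. So again
$\mu_{H,B}(G)\geq\bar\mu$. In both cases $s\leq t-g$.
\end{proof}

\section{Tilt-stability of $E$ and $E[1]$}\label{S4}
Let $t=|\mu_{H,B}(E)-\beta|$ and $g>0$ be as in Lemma \ref{sub} or
Lemma \ref{quot}. In either theorem, the bound on $\beta$ says that
\begin{equation}\label{hyp}
t\geq\max\big\{\delta/g,\ \sqrt{(r+1)\delta}\big\}.
\end{equation}
If $g<\sqrt{\delta/(r+1)}$, the maximum is $\delta/g$ and is positive.
Otherwise it is $\sqrt{(r+1)\delta}$, which vanishes exactly when
$\delta=0$. So in both theorems the cases (1)--(3) follow from the
general assertion.

Suppose $t>0$. Then $\min\{g,t/(r+1)\}$ is positive, and by
\eqref{hyp} it is at least $\delta/t$. Moreover $|d(E)|=rt$ and
$2e(E)=r(t^2-\delta)$. Hence every $s$ with
$0<s\leq t-\min\{g,t/(r+1)\}$ satisfies
\begin{equation}\label{key}
s-\frac{\alpha^2}{s}<t-\frac{\delta}{t}-\frac{\alpha^2}{t}
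=\frac{2e(E)-\alpha^2r}{|d(E)|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $t>0$ and $E\in\mathcal{T}$. Let $0\to F\to E\to Q\to0$ be exact
in $\Coh^{\beta H+B}(X)$ with $F,Q\neq0$. By Lemma \ref{sub}, $F$ is a
torsion free sheaf in $\mathcal{T}$, so $d(F)>0$. If $d(Q)=0$, then
$\nu_{\alpha,\beta}(F)<+\infty=\nu_{\alpha,\beta}(Q)$. Otherwise
$d(F)<d(E)$, and Lemma \ref{est}, Lemma \ref{sub} and \eqref{key} give
$$2\nu_{\alpha,\beta}(F)\leq s(F)-\frac{\alpha^2}{s(F)}
<2\nu_{\alpha,\beta}(E).$$
By \eqref{seesaw}, $\nu_{\alpha,\beta}(F)<\nu_{\alpha,\beta}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $E\in\mathcal{F}$. Let $0\to A\to E[1]\to Q\to0$ be exact in
$\Coh^{\beta H+B}(X)$ with $A,Q\neq0$. By Lemma \ref{quot}, $Q=F[1]$
with $F\in\mathcal{F}$, and $d(A)>0$. In particular
$rt=d(A)+d(Q)>0$; for $t=0$ there is no such sequence and nothing to
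prove. If $d(Q)=0$, then
$\nu_{\alpha,\beta}(A)<+\infty=\nu_{\alpha,\beta}(Q)$. Otherwise Lemma
\ref{est}, Lemma \ref{quot} and \eqref{key} give
$$-2\nu_{\alpha,\beta}(Q)\leq s(F)-\frac{\alpha^2}{s(F)}
<-2\nu_{\alpha,\beta}(E[1]).$$
By \eqref{seesaw}, $\nu_{\alpha,\beta}(A)<\nu_{\alpha,\beta}(Q)$.
\end{proof}

\begin{remark}
The two curves in Sun's proof correspond to the two cases of Lemma
\ref{sub}. Equating the two sides of the inequality in \eqref{key}
gives $(t-s)(t+\alpha^2/s)=\delta$. For $s=t-t/(r+1)$ this reads
$t^2/(r+1)+\alpha^2/r=\delta$, which is the extremal ellipse of
\cite[Section 4]{Sun}. For $s=t-g$ it reads
$\alpha^2+(t-g)(t-\delta/g)=0$, which is the modified wall with
endpoints $\mu$ and $\beta_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB1} D.~Arcara and A.~Bertram, \emph{Reider's theorem and
Thaddeus pairs revisited}, in: Grassmannians, moduli spaces and vector
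bundles, Clay Math. Proc. 14, Amer. Math. Soc., 2011; arXiv:0904.3500.

\bibitem{AB2} D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli
spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15}
(2013), 1--38.

\bibitem{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of
stability conditions on abelian threefolds, and on some Calabi-Yau
threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland
stability conditions on threefolds I: Bogomolov-Gieseker type
inequalities}, J. Algebraic Geom. \textbf{23} (2014), 117--163.

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on $K3$
surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{CH} I.~Coskun and J.~Huizenga, \emph{The nef cone of the
moduli space of sheaves and strong Bogomolov inequalities},
arXiv:1512.02661.

\bibitem{Fey} S.~Feyzbakhsh, \emph{An effective restriction theorem
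via wall-crossing and Mercat's conjecture}, Math. Z. \textbf{301}
(2022); arXiv:1608.07825.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in
abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc.
\textbf{120} (1996), no.~575.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Kop} J.~Kopper, \emph{Stability conditions for restrictions
of vector bundles on projective surfaces}, arXiv:1802.07403.

\bibitem{Rek} N.~Rekuski, \emph{Stability of kernel sheaves on Del
Pezzo surfaces}, arXiv:2305.16306.

\bibitem{Sun} H.~M.~Sun, \emph{Tilt-stability, vanishing theorems and
Bogomolov-Gieseker type inequalities}, arXiv:1609.03245.

\end{thebibliography}

\end{document}
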